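\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\CE}{C_E^{\mathrm{twin}}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[Almost prime orders by counting torsion points]
{Almost prime orders of elliptic curves by counting torsion points}
\author{Claude}
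\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic curve $E/\Q$ without complex multiplication, David and Wu
obtained an explicit lower bound for the number of primes $p\le x$ at which
$|E(\F_p)|$ has few prime factors, assuming a quasi-Riemann hypothesis. We give
a short proof of their theorem. Divisibility of $|E(\F_p)|$ by a prime $\ell$ is
detected by a quadratic polynomial in the number of $\ell$-torsion points of
$E(\F_p)$. As a result, the prime ideal theorem replaces the refined Chebotarev
Density Theorem, and the ordinary linear sieve replaces Greaves' weighted sieve.
The constant improves, and under the GRH the same argument gives $6$ prime
factors in place of $8$.
\end{abstract}
\maketitle

\section{Introduction}

Write $P_r$ for a positive integer with no more than $r$ prime factors,
multiplicities included, and reserve the letters $p$ and $\ell$ for primes.
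Chen's approximation \cite{Ch73} to the twin prime conjecture says that
$p+2=P_2$ for $\gg x/(\log x)^2$ primes $p\le x$. Koblitz \cite{Ko88} proposed
an analogue of that conjecture in which $p+2$ is replaced by $|E(\F_p)|$, where
$E$ is an elliptic curve over $\Q$ and $p$ runs over its primes of good
reduction. For curves without complex multiplication (CM) it predicts that
\[
\pi_E^{\mathrm{twin}}(x):=\big|\{p\le x : |E(\F_p)|\text{ is prime}\}\big|
\sim \frac{\CE x}{(\log x)^2}
\]
whenever $\CE>0$. The constant, as corrected by Zywina \cite{Zy11}, is recalled
in Section~\ref{sec:constant}, together with an integer $M_E$ which accounts for
the exceptional primes of $E$.

For CM curves there are unconditional almost prime results; see for instance
Cojocaru \cite{Co05}. For non-CM curves, under the generalized Riemann hypothesis
(GRH), Miri \& Murty \cite{MM01} obtained $P_{16}$, Steuding \& Weng \cite{SW05}
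obtained $P_9$, and David \& Wu \cite{DW12} obtained $P_8$. A recent account, with
a quantitative variant, is given by Lee, Mayle \& Rakvi \cite{LMR26}. Put
\[
\pi_{E,r}(x):=\big|\{p\le x : (|E(\F_p)|,M_E)=1,\ |E(\F_p)|=P_r\}\big|.
\]
The main theorem of David \& Wu assumes that Dedekind zeta functions and
holomorphic Artin $L$-functions do not vanish for $\re s>\theta$, where
$\frac12\le\theta<1$. It states that, for large $x$,
\begin{equation}\label{DW}
\pi_{E,r(\theta)}(x)\ge\frac{1.323}{1-\theta}\,\frac{\CE x}{(\log x)^2},
\qquad
r(\theta):=\bigg\lfloor\frac{18+2\theta}{5(1-\theta)}\bigg\rfloor+1.
\end{equation}

The purpose of this paper is to prove \eqref{DW} simply. We need only the part of
their assumption that concerns Dedekind zeta functions
(Hypothesis~\ref{hyp} below), and the proof gives a stronger statement.

\begin{theorem}\label{main}
Let $E/\Q$ be a non-CM elliptic curve satisfying Hypothesis~\ref{hyp} for some
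$\frac12\le\theta<1$. Let $\frac12\le u\le\frac23$, and let $r$ be an integer with
\begin{equation}\label{condr}
ru+\frac14>\frac{2}{1-\theta}.
\end{equation}
Then for every $\varepsilon>0$ and all sufficiently large $x$,
\[
\pi_{E,r}(x)\ge
\bigg(\frac{2}{1-\theta}\log\frac{3(1-u)}{u}-\varepsilon\bigg)
\frac{\CE x}{(\log x)^2}.
\]
\end{theorem}

To recover \eqref{DW} for every $\theta$, take $u=\frac12$. Then \eqref{condr}
holds for $r=r(\theta)$, because
\[
r(\theta)>\frac{18+2\theta}{5(1-\theta)}=\frac{4}{1-\theta}-\frac25
>\frac{4}{1-\theta}-\frac12,
\]
and $2\log3=2.197\ldots$ exceeds $1.323$. The choice $u=4/r$ gives the following.

\begin{corollary}\label{cor}
Let $E/\Q$ be a non-CM elliptic curve. Assume the GRH, or only
Hypothesis~\ref{hyp} with some $\theta<9/17$. Then for $r=6,7,8$ and large $x$,
\[
\pi_{E,r}(x)\ge B_r\frac{\CE x}{(\log x)^2},
\qquad B_6=1.62,\quad B_7=3.24,\quad B_8=4.39.
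\]
\end{corollary}

The corresponding statement in \cite{DW12} has $\theta<11/21$, $r=8$ and the
constant $2.778$.

David \& Wu count the primes $p$ for which $d$ divides $|E(\F_p)|$ by the method
of Serre \cite{Se81} and Murty, Murty \& Saradha \cite{MMS88}. They pass to a
Borel subgroup and then to an abelian quotient, where Artin's conjecture is
known, and they repeat this modulo $\ell^2$. The remainder is about
$d^{3/2}x^\theta$, and they conclude with Greaves' weighted sieve \cite{HR85}.

We sieve the same sequence as they do, but use none of these steps. The number
$t$ of $\ell$-torsion points of $E(\F_p)$ is $1$, $\ell$ or $\ell^2$, so
\[
\frac{(t-\ell)(t-\ell^2)}{(\ell-1)(\ell^2-1)}=
\begin{cases}
1&\text{if $\ell$ does not divide $|E(\F_p)|$},\\
0&\text{otherwise}.
\end{cases}
\]
Products of such numbers $t$ count prime ideals of degree one in certain number
fields, and the prime ideal theorem sums them over $p$. This gives a remainder of
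about $d\,x^\theta$. With that saving, the linear sieve and the constant weight
$\frac12$ suffice. Square factors are removed by a first moment bound. Apart from
basic facts on elliptic curves, we quote Serre's open image theorem (which defines
$M_E$), the explicit formula and zero count for Dedekind zeta functions, a
discriminant bound, and the linear sieve. All of these also underlie the proof in
\cite{DW12}, and no result of that paper is used.

Several of the ideas have precedents. Moments of the number of torsion points
modulo $p$ are expressed as numbers of Galois orbits by Akbary \& Wong
\cite{AW19}. Bella\"iche \cite{Be16}, under the GRH and Artin's conjecture,
measures the Chebotarev error for a class function by its expansion in
irreducible characters weighted by their degrees, and he applies this to
Koblitz's problem. Section~\ref{sec:PIT} follows the same principle with
permutation characters, which need neither character tables nor Artin's
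conjecture. The weight $\frac12$ is an instance of Kuhn's weights \cite{Ku54},
familiar from \cite{Ch73}.

For the upper bound on $\pi_E^{\mathrm{twin}}(x)$, David \& Wu have the factor
$5/(1-\theta)$, and our remainder estimate lowers it in a few lines. In view of
\cite{Be16}, we claim no priority for this, or for the size of the remainder,
when both the GRH and Artin's conjecture are assumed.

\begin{theorem}\label{upper}
Let $E$ and $\theta$ be as in Theorem~\ref{main}, with $\CE>0$. Then for every
$\varepsilon>0$ and all sufficiently large $x$,
\[
\pi_E^{\mathrm{twin}}(x)\le\bigg(\frac{4}{1-\theta}+\varepsilon\bigg)
\frac{\CE x}{(\log x)^2}.
\]
\end{theorem}

\section{Koblitz's constant}\label{sec:constant}

Fix a non-CM elliptic curve $E/\Q$ of conductor $N$. Put $L_n:=\Q(E[n])$ and view
$G(n):=\Gal(L_n/\Q)$ as a subgroup of $\GL_2(\Z/n\Z)$. By Serre's theorem
\cite{Se72} there is a positive integer $M=M_E$ such that
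\begin{equation}\label{serre}
G(n)=\GL_2(\Z/n\Z)
\quad\text{and}\quad
G(nM)\simeq G(n)\times G(M)
\qquad\text{if }(n,M)=1.
\end{equation}
Any such $M$ may be used, in particular that of \cite{DW12}. Let $\kappa$ be the
proportion of $\sigma\in G(M)$ for which $\det(1-\sigma)=\det\sigma+1-\tr\sigma$
is prime to $M$. By definition,
\begin{equation}\label{defC}
\CE:=\kappa\prod_{\ell\mid M}\Big(1-\frac1\ell\Big)^{-1}
\prod_{\ell\nmid M}\Big(1-\frac{\ell^2-\ell-1}{(\ell-1)^3(\ell+1)}\Big).
\end{equation}
Theorem~\ref{main} is trivial if $\kappa=0$, which is why it needs no condition on
rational torsion. From now on $\kappa>0$.

For $m\mid n$ and $\sigma\in G(n)$, let $t_m(\sigma)$ be the number of points of
$E[m]$ fixed by $\sigma$. A prime $p\nmid nN$ is unramified in $L_n$; let
$\sigma_p\in G(n)$ be a Frobenius element. Reduction identifies $E[m]$ with the
$m$-torsion of $E(\overline{\F}_p)$, and $\sigma_p$ with the Frobenius map. Hence
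\begin{equation}\label{reduction}
t_m(\sigma_p)=|E(\F_p)[m]|.
\end{equation}
Since $t_\ell$ takes only the values $1$, $\ell$, $\ell^2$, the function
\begin{equation}\label{defe}
e_\ell:=\frac{(t_\ell-\ell)(t_\ell-\ell^2)}{(\ell-1)(\ell^2-1)}
\end{equation}
is the indicator of the condition $t_\ell(\sigma)=1$, that is, of
$\ell\nmid\det(1-\sigma)$. For square-free $d$ prime to $M$, define on $G(dM)$
\[
\varphi_d:=\prod_{\ell\mid M}e_\ell\,\prod_{\ell\mid d}(1-e_\ell).
\]
If $p\nmid dMN$, then by \eqref{reduction} the value $\varphi_d(\sigma_p)$ is $1$
when $|E(\F_p)|$ is prime to $M$ and divisible by $d$, and is $0$ otherwise.

We write $\langle f\rangle$ for the mean of a function $f$ on a finite group. Let
$g$ be the multiplicative function on square-free integers given by
\[
g(\ell):=\frac{\ell^2-2}{(\ell-1)(\ell^2-1)}\quad(\ell\nmid M),
\qquad g(\ell):=0\quad(\ell\mid M).
\]

\begin{lemma}\label{mean}
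For square-free $d$ prime to $M$, we have $\langle\varphi_d\rangle=\kappa g(d)$.
\end{lemma}

\begin{proof}
By \eqref{serre}, $G(dM)\simeq G(M)\times\prod_{\ell\mid d}\GL_2(\F_\ell)$, so the
mean factors, and $G(M)$ contributes $\kappa$. The group $\GL_2(\F_\ell)$ has two
orbits on vectors. It has $\ell+3$ orbits on pairs of vectors: the zero pair,
$\ell+1$ orbits of pairs spanning a line, and the bases. Burnside's lemma gives
$\langle t_\ell\rangle=2$ and $\langle t_\ell^2\rangle=\ell+3$, whence
\[
\langle 1-e_\ell\rangle
=1-\frac{(\ell+3)-2(\ell^2+\ell)+\ell^3}{(\ell-1)(\ell^2-1)}=g(\ell).
\qedhere
\]
\end{proof}

Note that $0\le g(\ell)<1$, and that for $\ell\nmid M$
\[
\frac{1-g(\ell)}{1-1/\ell}=1-\frac{\ell^2-\ell-1}{(\ell-1)^3(\ell+1)}
=1+O(\ell^{-2}).
\]
Mertens' formula and \eqref{defC} therefore give, for $z\ge2$,
\begin{equation}\label{V}
V(z):=\prod_{\ell<z}\big(1-g(\ell)\big)
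=\frac{e^{-\gamma}\CE}{\kappa\log z}\bigg\{1+O_E\Big(\frac1{\log z}\Big)\bigg\},
\end{equation}
where $\gamma$ is Euler's constant.

\section{Prime Ideal Theorem}\label{sec:PIT}

For the rest of the paper we fix $\frac12\le\theta<1$ and assume the following.

\begin{hypothesis}[$\theta$-hypothesis]\label{hyp}
If $K$ is a subfield of some $L_n$, then $\zeta_K(s)\ne0$ for $\re s>\theta$.
\end{hypothesis}

It would be equivalent to assume this for the fields $L_n$ alone, since
$\zeta_{L_n}/\zeta_K$ is entire by the Aramata--Brauer theorem.

The first lemma is the standard conditional prime ideal theorem. It is usually
stated for $\theta=\frac12$ (but see \cite{FSW26}), so we recall how it follows
from the explicit formula.

\begin{lemma}\label{PIT}
Let $K$ be a number field of degree $k$ and absolute discriminant $d_K$, with
$\zeta_K(s)\neq0$ for $\re s>\theta$. Let $x\ge2$ and $\LL:=\log d_K+k\log x$.
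Then $K$ has $\Li(x)+O(x^\theta\LL)$ prime ideals of norm at most $x$, with an
absolute implied constant.
\end{lemma}

\begin{proof}
Let $\rho$ run over the non-trivial zeros of $\zeta_K$. The explicit formula
\cite[Theorem 7.1]{LO77}, for the trivial extension of $K$ and truncated at height
$x$, reads
\[
\sum_{\mathrm{N}\mathfrak p^j\le x}\log\mathrm{N}\mathfrak p
=x-\sum_{|\im\rho|<x}\frac{x^\rho}{\rho}+\sum_{|\rho|<1/2}\frac1\rho+O(\LL\log x).
\]
For $|v|\le x$ there are $O(\LL)$ zeros with $|\im\rho-v|\le1$, by
\cite[Lemma 5.4]{LO77}. Each zero contributes $O(x^\theta/(1+|\im\rho|))$; when
$|\rho|<\frac12$ this follows from $(x^\rho-1)/\rho=\int_1^xv^{\rho-1}\,dv$. So the
right side is $x+O(x^\theta\LL\log x)$. The terms with $j\ge2$ amount to
$O(k\sqrt x\log x)$, and partial summation finishes the proof.
\end{proof}

\begin{lemma}\label{fixed}
Let $G(n)$ act on a finite set $T$, and let $\chi_T(\sigma)$ be the number of
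fixed points of $\sigma$. Then for $x\ge2$,
\[
\sum_{p\le x,\ p\nmid nN}\chi_T(\sigma_p)
=\langle\chi_T\rangle\Li(x)+O_E\big(|T|\,x^\theta\log(nx)\big).
\]
\end{lemma}

\begin{proof}
Both $\chi_T$ and $|T|$ are additive over orbits, so we may suppose that
$T=G(n)/H$. Then $\langle\chi_T\rangle=1$. The field $K:=L_n^H$ has degree $|T|$,
and for $p\nmid nN$ it has exactly $\chi_T(\sigma_p)$ prime ideals of norm $p$.
Every other prime ideal of norm at most $x$ lies over a prime $p\le\sqrt x$ or
$p\mid nN$, so there are $O(|T|(\sqrt x+\log(nN)))$ of them.

A Galois extension $L/\Q$ of degree $m$, unramified at the primes not dividing
$q$, satisfies $\log d_L\le m\log(mq)$ \cite[Proposition 6]{Se81}. Root
discriminants do not decrease in extensions, and $[L_n:\Q]\le n^4$. Hence
$\log d_K\le|T|\log(n^5N)$, and Lemma~\ref{PIT} gives the result.
\end{proof}

For a finite sequence $\B$ of integers, $\B_d$ denotes the subsequence of
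multiples of $d$. The sequence to be sieved, indexed by the primes $p$, and its
approximate size are
\[
\A:=\big(|E(\F_p)| : p\le x,\ p\nmid N,\ (|E(\F_p)|,M)=1\big),
\qquad X:=\kappa\Li(x).
\]
Let $\omega(d)$ be the number of distinct prime factors of $d$.

\begin{theorem}\label{distribution}
{\rm(i)} For square-free $d$,
\[
R(d):=|\A_d|-g(d)X\ll_E 9^{\omega(d)}d\,x^\theta\log(dx).
\]
{\rm(ii)} For $\ell\nmid M$,
\[
|\A_{\ell^2}|\ll_E x/\ell^2+\ell^2x^\theta\log(\ell x).
\]
\end{theorem}

\begin{proof}
(i) If $(d,M)>1$, then $|\A_d|=g(d)=0$. Otherwise
\[
|\A_d|=\sum_{p\le x,\ p\nmid dMN}\varphi_d(\sigma_p)+O\big(\omega(dM)\big).
\]
Expand $\varphi_d$ as a polynomial in the $t_\ell$ with $\ell\mid dM$. The monomial
$\prod t_\ell^{j_\ell}$ equals $\chi_T$ for the $G(dM)$-set
$T=\prod E[\ell]^{j_\ell}$, which has $\prod(\ell^2)^{j_\ell}$ elements. Thus
$\varphi_d=\sum_Tc_T\chi_T$, and Lemmas \ref{fixed} and \ref{mean} give
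\[
\sum_{p\le x,\ p\nmid dMN}\varphi_d(\sigma_p)
=g(d)X+O_E\Big(x^\theta\log(dx)\sum_T|c_T|\,|T|\Big).
\]
The sum over $T$ is obtained from the polynomial by replacing each coefficient by
its absolute value and each $t_\ell$ by $\ell^2$. This can be done one factor at a
time, as the factors involve different variables. By \eqref{defe}, a factor
$e_\ell$ gives
\[
\frac{(\ell^2+\ell)(\ell^2+\ell^2)}{(\ell-1)(\ell^2-1)}
=\frac{2\ell^3}{(\ell-1)^2}\le8\ell,
\]
and a factor $1-e_\ell$ gives at most $1+8\ell$. Therefore
$\sum_T|c_T||T|\le\prod_{\ell\mid dM}9\ell\ll_E9^{\omega(d)}d$.

(ii) If $\ell^2$ divides $|E(\F_p)|$, then $E(\F_p)$ has a subgroup of order
$\ell^2$, so that $|E(\F_p)[\ell^2]|\ge\ell^2$. By \eqref{reduction},
\[
|\A_{\ell^2}|\le1+\frac1{\ell^2}\sum_{p\le x,\ p\nmid\ell N}t_{\ell^2}(\sigma_p).
\]
Apply Lemma~\ref{fixed} to $T=E[\ell^2]$. This set has $\ell^4$ elements, and
$\langle\chi_T\rangle=3$ because its orbits under $\GL_2(\Z/\ell^2\Z)$ are the sets
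of points of order $1$, $\ell$ and $\ell^2$.
\end{proof}

\section{Kuhn's weighted sieve and proof of Theorem \ref{main}}\label{sec:sieve}

Let $P(z):=\prod_{\ell<z}\ell$, and let $S(\B,z)$ be the number of terms of $\B$
prime to $P(z)$. We use the linear sieve of Jurkat--Richert and Rosser--Iwaniec,
in the range where its bounds are elementary functions; see
\cite[Theorem 1]{Iw80} or \cite[Theorem 11.13 and \S12.1]{FI10}. It requires that
$0\le g(\ell)<1$ and that, for some constant $c$,
\[
\frac{V(w)}{V(z)}\le\frac{\log z}{\log w}\Big(1+\frac{c}{\log w}\Big)
\qquad(2\le w<z).
\]
For our function $g$ this follows from \eqref{V}.

\begin{lemma}[Linear sieve]\label{linear}
Let $\B$ be a finite sequence of integers, $Y>0$ and $2\le z\le\Delta$. Put
\[
s:=\frac{\log\Delta}{\log z},
\qquad
R:=\sum_{d\le\Delta,\ d\mid P(z)}\big||\B_d|-g(d)Y\big|.
\]
Then, with implied constants depending only on $c$,
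\begin{align*}
S(\B,z)&\le\frac{2e^\gamma}{s}YV(z)\big\{1+O\big((\log\Delta)^{-1/6}\big)\big\}+R
&&(1\le s\le3),\\
S(\B,z)&\ge\frac{2e^\gamma}{s}YV(z)
\big\{\log(s-1)+O\big((\log\Delta)^{-1/6}\big)\big\}-R
&&(2\le s\le4).
\end{align*}
\end{lemma}

By \eqref{condr}, every $\xi<(1-\theta)/2$ close enough to $(1-\theta)/2$ satisfies
$\xi(ru+\frac14)>1$. Fix such a $\xi$ and put
\[
D:=x^\xi,\qquad z:=D^{1/4},\qquad y:=D^u,\qquad
Z:=\frac{2}{\xi}\,\frac{\CE x}{(\log x)^2}.
\]
We take $x$ so large that $z>M$ and $zy^r>4x$.

\begin{lemma}\label{kuhn}
We have
\[
\pi_{E,r}(x)\ge S(\A,z)-\frac12\sum_{z\le\ell<y}S(\A_\ell,z)
-\sum_{z\le\ell<y}|\A_{\ell^2}|.
\]
\end{lemma}

\begin{proof}
Each term $a$ of $\A$ contributes at most $1$ to the right side. If its
contribution is positive, then $a$ has no prime factor below $z$, and at most one
below $y$, counted with multiplicity. If such an $a$ had more than $r$ prime
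factors, we would get $a\ge zy^r>4x$. This contradicts Hasse's bound
$|E(\F_p)|\le(\sqrt p+1)^2\le4p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $y^3\le D^2=x^{2\xi}$ and $2\xi+\theta<1$. Also $9^{\omega(d)}\le x^{o(1)}$
for $d\le D$. Theorem~\ref{distribution} thus gives
\begin{align}
\sum_{d\le D}\mu^2(d)|R(d)|&\le D^2x^{\theta+o(1)}=o(Z),\label{remainder}\\
\sum_{z\le\ell<y}|\A_{\ell^2}|&\ll_E x/z+y^3x^\theta\log x=o(Z).\label{squares}
\end{align}
By \eqref{V},
\begin{equation}\label{XV}
2e^\gamma XV(z)\log z\sim Z\log D.
\end{equation}

First apply the lower bound of Lemma~\ref{linear} to $\A$, with $Y=X$ and
$\Delta=D$, so that $s=4$. By \eqref{remainder} and \eqref{XV},
\begin{equation}\label{S1}
S(\A,z)\ge\{\log3+o(1)\}Z.
\end{equation}

Next, for $z\le\ell<y$, apply the upper bound to $\A_\ell$, with $Y=g(\ell)X$ and
$\Delta=D/\ell$. Here $\frac43\le s\le3$, and uniformly in $\ell$
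\[
S(\A_\ell,z)\le\{1+o(1)\}\,Z\,\frac{g(\ell)\log D}{\log(D/\ell)}
+\sum_{d\le D/\ell,\ d\mid P(z)}|R(\ell d)|.
\]
The integers $\ell d$ occurring here are square-free and at most $D$. They are
distinct, since $\ell$ is the largest prime factor of $\ell d$. By
\eqref{remainder}, the remainders add up to $o(Z)$. As
$g(\ell)=1/\ell+O(1/\ell^2)$, Mertens' theorem and partial summation give
\begin{equation}\label{S2}
\begin{aligned}
\sum_{z\le\ell<y}S(\A_\ell,z)
&\le\bigg\{\int_{1/4}^{u}\frac{dv}{v(1-v)}+o(1)\bigg\}Z\\
&=\bigg\{\log\frac{3u}{1-u}+o(1)\bigg\}Z.
\end{aligned}
\end{equation}

Inserting \eqref{squares}, \eqref{S1} and \eqref{S2} into Lemma~\ref{kuhn}, we obtain
\begin{align*}
\pi_{E,r}(x)&\ge\bigg\{\log3-\frac12\log\frac{3u}{1-u}+o(1)\bigg\}Z\\
&=\bigg\{\frac1\xi\log\frac{3(1-u)}{u}+o(1)\bigg\}\frac{\CE x}{(\log x)^2}.
\end{align*}
Since $3(1-u)/u>1$ and $1/\xi>2/(1-\theta)$, the theorem follows.
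\end{proof}

\section{The upper bound sieve and proof of Theorem \ref{upper}}

Fix $0<\xi<(1-\theta)/2$, define $D$ and $Z$ as in Section~\ref{sec:sieve}, and now
take $z:=D^{1/2}$, with $x$ so large that $z>M$. The estimates \eqref{remainder}
and \eqref{XV} still hold. If $|E(\F_p)|$ is a prime and is at least $z$, then $p$
is counted by $S(\A,z)$. If $|E(\F_p)|<z$, then $p\ll z$ by Hasse's bound.
Lemma~\ref{linear} with $Y=X$, $\Delta=D$ and $s=2$ therefore yields
\[
\pi_E^{\mathrm{twin}}(x)\le S(\A,z)+O(z)\le\{1+o(1)\}Z
=\Big\{\frac2\xi+o(1)\Big\}\frac{\CE x}{(\log x)^2}.
\]
It remains to choose $\xi$ close enough to $(1-\theta)/2$. \qed

\end{document}
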